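\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{xpl}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ddb}{i\partial\bar{\partial}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\eps}{\varepsilon}

\title[Asymptotically conical Ricci-flat K\"ahler manifolds]{A short construction of
asymptotically conical Ricci-flat K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
C. van Coevering proved that an isolated 3-dimensional Gorenstein toric singularity, other than
the quadric, has a crepant resolution with a torus invariant, asymptotically conical Ricci-flat
K\"ahler metric. We give a short proof. The resolution is obtained by lifting the toric diagram
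to a paraboloid. The metric is obtained from the maximum principle and one explicit barrier, with
no Sobolev inequality, Moser iteration, or weighted function spaces. The same barrier treats
every compactly supported K\"ahler class on a crepant resolution of any Ricci-flat K\"ahler cone,
and it gives the sharp rate of convergence.
\end{abstract}

\maketitle

\section{Introduction}

A Ricci-flat K\"ahler cone is a manifold $C(S)=\R_{>0}\times S$, with $S$ compact and connected,
on which a metric $\bar g=dr^2+r^2g_S$ is K\"ahler and Ricci-flat. The link $S$ is then
Sasaki-Einstein, and $X=C(S)\cup\{o\}$ is a normal affine variety, smooth away from the apex $o$
(cf.~\cite{BG,OV}). One would like to replace the singular metric $\bar g$ by a complete
Ricci-flat metric on a resolution of $X$, keeping the geometry at infinity. The basic existence
result is the following.

\begin{thm}\label{thm:gen}
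Let $(X,\bar g)$ be a Ricci-flat K\"ahler cone of complex dimension $n\geq2$, and let
$\pi:Y\to X$ be a crepant resolution. Every K\"ahler class in $H^2_c(Y,\R)$ contains a complete
Ricci-flat K\"ahler metric $g$ such that, for all $k\geq0$,
\begin{equation}\label{eq:asymp}
|\nabla^k(\pi_*g-\bar g)|=O(r^{-2n-k})\quad\text{as }r\to\infty,
\end{equation}
where the norm and the connection are those of $\bar g$. If a compact torus acts
holomorphically on $Y$ and preserves $r\circ\pi$, then $g$ may be chosen invariant.
\end{thm}

By a theorem of A. Futaki, H. Ono, and G. Wang~\cite{FOW} (see also~\cite{CFO}), a Gorenstein
toric K\"ahler cone which is smooth away from the apex carries a torus invariant Ricci-flat
K\"ahler cone metric. This is the metric $\bar g$ in the next statement, which is the main theorem
of C. van Coevering's article~\cite[Theorem 1.3]{vC2}.

\begin{thm}\label{thm:tor}
Let $X$ be a 3-dimensional Gorenstein toric K\"ahler cone, smooth away from the apex and not
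isomorphic as a variety to $\{z_0^2+z_1^2+z_2^2+z_3^2=0\}\subset\C^4$. Then some crepant
resolution $\pi:Y\to X$ carries a complete, $T^3$-invariant, Ricci-flat K\"ahler metric $g$
satisfying \eqref{eq:asymp}.
\end{thm}

Neither statement is new. They were proved in~\cite{vC1} and~\cite{vC2} with the weaker exponent
$-2n+\delta-k$, for every $\delta>0$, and the $\delta$ was removed in~\cite{vC3}. The purpose of
this article is to give a simpler proof of Theorem~\ref{thm:tor}, including all of the analysis
which~\cite{vC2} takes from~\cite{vC1}. Theorem~\ref{thm:gen} then requires one more paragraph.

The proof of Theorem~\ref{thm:gen} in~\cite{vC1} rests on the existence theorem of G. Tian and
S.-T. Yau~\cite{TY2}. Later proofs, due to R. Goto~\cite{Go}, van Coevering~\cite{vC3}, and
R. Conlon and H.-J. Hein~\cite{CH}, follow D. Joyce~\cite{Jo} and use the continuity method in
weighted H\"older spaces. All of these bound the potential by means of a Sobolev inequality and
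Moser iteration. The sharp rate needs a further argument, with heat kernel bounds or separation
of variables. These later papers also treat classes which are not compactly supported, and
J. Liu~\cite{Liu} has recently allowed singular links, with convergence in the Gromov-Hausdorff
sense. We do not consider such extensions.

Our proof starts, as in~\cite{TY1,TY2}, from the perturbed equation solved by S.-Y. Cheng and
Yau~\cite{CY}. The new point is that the cone itself supplies a global barrier. The function
$r^2/2$ need not be smooth on $Y$. But it is bounded near the exceptional set, and elsewhere it
solves the Monge-Amp\`ere equation. The ansatz of E. Calabi~\cite{Ca} turns it into a bounded
subsolution $b$ which decays like $r^{2-2n}$. The maximum principle does not see the exceptional
set, because $\log r$ is plurisubharmonic. So the perturbed solutions are trapped between $b$ and,
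up to a compactly supported term, a multiple of $-b$. This gives the uniform bound and the sharp
decay in one step. The closest earlier argument is~\cite[Lemma 5.2]{vC1}, where radial barriers
are used near infinity after a decaying solution has been found by other means.

For the toric part, \cite{vC2} constructs the resolution by an induction on blow-ups, modifying a
support function at each stage. We obtain the fan and the support function together as one convex
hull. This is the classical lifting of lattice points to a paraboloid (cf.~\cite{HPPS} for regular
triangulations), except that the corners of the polygon are lowered to height zero.

Section~\ref{sec:cones} contains preliminaries on cones. The metric is constructed in
Section~\ref{sec:metric}, where the three classical analytic results that we use are stated. The
toric resolution is constructed in Section~\ref{sec:toric}. No result of~\cite{vC1,vC2,vC3} is
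assumed.

\section{K\"ahler cones and their resolutions}\label{sec:cones}

\subsection{Radial forms}

The K\"ahler form of the cone is $\bar\omega=\ddb(r^2/2)$. The form $\ddb\log r$ is the transverse
K\"ahler form of $S$. It is semipositive, and its kernel is the complex line spanned by
$\partial_r$. For a function $H(r)$ set $\mu=rH'$. Then
\[
\ddb H=\mu\,\ddb\log r+r\mu'\,i\partial\log r\wedge\bar\partial\log r .
\]
Comparing with the case $\mu=r^2$, we see that the eigenvalues of $\ddb H$ with respect to
$\bar\omega$ are
\begin{equation}\label{eq:radial}
\frac{\mu}{r^2}\quad(n-1\text{ times})\quad\text{and}\quad\frac{\mu'}{2r},
\qquad\text{with product}\quad\frac{(\mu^n)'}{(r^{2n})'} .
\end{equation}
Calabi's Ricci-flat metrics~\cite{Ca} correspond to $\mu^n=r^{2n}+\text{const}$.

\subsection{Crepant resolutions}

Let $\pi:Y\to X$ be a crepant resolution, and put $E=\pi^{-1}(o)$. We identify $Y\setminus E$
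with $C(S)$ and regard $r$ as a continuous function on $Y$.

The form $\bar\omega^n$ extends to a smooth positive volume form $dV$ on $Y$. Indeed, $\pi_1(S)$
is finite by Myers' theorem. So a power $K_{C(S)}^N$ of the flat canonical bundle has a parallel
holomorphic section $\Omega$ with $|\Omega|^{2/N}=\bar\omega^n$, and we may take $NK_X$ Cartier.
The ratio of $\Omega$ to a local generator at $o$ extends holomorphically across $o$ by normality,
and so does its reciprocal. Since $\pi$ is crepant, $\Omega$ extends to $Y$ without zeros, and we
set $dV=|\Omega|^{2/N}$. A K\"ahler form with $\omega^n=dV$ is Ricci-flat.

We say that a form \emph{has a potential off $E$} if it equals $\ddb\psi$ on $Y\setminus E$ for
some smooth real function $\psi$. Throughout, $T$ is a compact torus, possibly trivial, acting
holomorphically on $Y$ and preserving $r$. It then preserves $\bar\omega$ and $dV$. The following
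gluing is standard (cf.~\cite[Lemma 4.3]{vC1}).

\begin{lem}\label{lem:glue}
If a K\"ahler form $\omega'$ on $Y$ has a potential off $E$, then its class contains a
$T$-invariant K\"ahler form $\omega_0$ which equals $\bar\omega$ on $\{r\geq R\}$ for some $R>0$.
\end{lem}

\begin{proof}
Let $\psi$ be the potential, and let $\chi(r)$ be smooth, equal to $0$ for $r\leq1$ and to $1$ for
$r\geq2$. Then $\theta=\omega'-\ddb(\chi\psi)$ is positive for $r\leq1$ and zero for $r\geq2$.
Choose $A>0$ with $\theta+A\bar\omega>0$ on $\{1\leq r\leq2\}$. Choose a smooth nondecreasing
$\mu$ which vanishes near $0$, equals $Ar^2$ on $[1,2]$, has $\mu'>0$ on $[2,\infty)$, and equals
$r^2$ for large $r$. If $rH'=\mu$, then $H$ is constant near $E$, and $\theta+\ddb H$ is K\"ahler
by \eqref{eq:radial}. It equals $\bar\omega$ for large $r$. Average it over $T$.
\end{proof}

\section{Ricci-flat metrics}\label{sec:metric}

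Fix $\omega_0$ and $R$ as in Lemma~\ref{lem:glue}. Write $\omega_v=\omega_0+\ddb v$ and
$\Delta_0=\tr_{\omega_0}\ddb$. The function $f=\log(dV/\omega_0^n)$ is smooth and has compact
support. We will prove the following.

\begin{prop}\label{prop:MA}
There is a $T$-invariant $u\in C^\infty(Y)$ such that $\omega_u$ is uniformly equivalent to
$\omega_0$, $\omega_u^n=dV$, and $|\nabla^ku|=O(r^{2-2n-k})$ for all $k\geq0$. In particular,
$\omega_u$ is complete, Ricci-flat, and satisfies \eqref{eq:asymp}.
\end{prop}

\subsection{Classical results}

A complete K\"ahler manifold has \emph{bounded geometry} if every point is the center of a
holomorphic coordinate ball of fixed radius in which the metric, its inverse, and its derivatives
of each order are bounded independently of the point. This holds for $(Y,\omega_0)$, because the
end is covered by dilates of finitely many charts.

\smallskip
\noindent(A) \emph{The perturbed equation}~\cite[Theorem 4.4]{CY}. Let $\omega_0$ be complete
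with bounded geometry, let $f$ be smooth with compact support, and let $\eps>0$. Then there is a
bounded smooth function $u$, with $\omega_u$ uniformly equivalent to $\omega_0$, such that
$\omega_u^n=e^{\eps u+f}\omega_0^n$. The bounds depend on $\eps$.

\smallskip
\noindent(B) \emph{The Chern-Lu inequality}~\cite{Lu}. Let $\omega$ and $\omega_0$ be K\"ahler,
with $\Ric(\omega)\geq-\omega$ and with the bisectional curvature of $\omega_0$ at most $B\geq0$.
Then $\tau=\tr_\omega\omega_0$ satisfies $\tr_\omega\ddb\log\tau\geq-1-B\tau$.

\smallskip
\noindent(C) \emph{Interior regularity.} Let $\phi$ be smooth and strictly plurisubharmonic on a
ball in $\C^n$, with $\det(\phi_{j\bar k})=e^{\eps\phi+F}$ and $0\leq\eps\leq1$. Bounds on
$|\phi|$, $\Delta\phi$, and the $C^k$ norms of $F$ give bounds on all derivatives of $\phi$ on a
smaller ball. This is the Evans-Krylov estimate, in the form given in~\cite{Bl}, followed by the
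Schauder estimates.

\subsection{The maximum principle and the barrier}

The first lemma is a version of the Omori-Yau principle which allows the function to be singular
along $E$.

\begin{lem}\label{lem:max}
Let $v\in C^2(Y\setminus E)$ be bounded above, and let $\delta>0$. Then at some point of
$Y\setminus E$ we have $v>\sup v-\delta$ and $\ddb v\leq\delta\omega_0$.
\end{lem}

\begin{proof}
Let $\rho\in C^\infty(Y)$ equal $r^2$ for $r\geq R$, and set $\ell=\rho-\log r$. Then $\ell$
tends to $+\infty$ both at $E$ and at infinity, and $\ddb\ell\leq\ddb\rho\leq C\omega_0$. For
$\eta>0$ the function $v-\eta\ell$ has a maximum at some $y\in Y\setminus E$. There
$\ddb v\leq C\eta\,\omega_0$, and $v(y)\geq v(x)-\eta(\ell(x)-\inf\ell)$ for every $x$. Choose $x$
with $v(x)>\sup v-\delta/2$, and then take $\eta$ small.
\end{proof}

\begin{lem}\label{lem:barrier}
There is a bounded, negative, increasing, smooth function $b(r)=O(r^{2-2n})$ such that on
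$Y\setminus E$, for some $c>0$,
\[
\omega_b\geq c\,\omega_0,\qquad\omega_b^n\geq dV,\qquad\Delta_0b>0 .
\]
\end{lem}

\begin{proof}
Let $m$ be a bounded smooth function on $(0,\infty)$ with $m'>0$ and $m=(2^n-1)r^{2n}$ for
$r\leq R$. Define
\[
\mu=(r^{2n}+m)^{1/n},\qquad b(r)=-\int_r^\infty\big(\mu(s)-s^2\big)\,\frac{ds}{s}.
\]
Since $0<\mu-r^2\leq m\,r^{2-2n}/n$, the function $b$ is negative, increasing, and
$O(r^{2-2n})$.

For $r\leq R$ we have $\mu=2r^2$, so $b=r^2/2+\text{const}$. Thus $b$ is bounded and
$\omega_b=\omega_0+\bar\omega$, which gives the three inequalities there.

For $r\geq R$ we have $\omega_0=\bar\omega$ and $\omega_b=\ddb(r^2/2+b)$, with eigenvalues
\eqref{eq:radial}. They are positive, and their product is $1+m'/(r^{2n})'>1$. Hence their sum
$n+\Delta_0b$ exceeds $n$. Finally $1\leq\mu/r^2\leq C$, so the remaining eigenvalue is at least
$C^{1-n}$.
\end{proof}

\subsection{Existence}

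\begin{proof}[Proof of Proposition~\ref{prop:MA}]
For $0<\eps\leq1$ let $u=u_\eps$ be given by (A), so that
\begin{equation}\label{eq:pert}
\omega_u^n=e^{\eps u}\,dV .
\end{equation}
The constants $A$, $B$, $C$ below do not depend on $\eps$.

\smallskip
\emph{Lower bound.} Let $v$ be bounded and smooth on $Y\setminus E$, with
$\omega_v\geq c\,\omega_0$ for some $c>0$ and $\omega_v^n\geq e^{\eps v}dV$. Apply
Lemma~\ref{lem:max} to $v-u$ with $\delta<c$. At the resulting point
$\omega_u\geq\omega_v-\delta\omega_0\geq(1-\delta/c)\,\omega_v$, so
$e^{\eps u}\geq(1-\delta/c)^ne^{\eps v}$. Therefore
\[
\sup(v-u)\leq\delta-\frac n\eps\log(1-\delta/c),
\]
and letting $\delta\to0$ gives $v\leq u$. Since $b<0$, we may take $v=b$, and so $u\geq b$. We may
also take $v=t^*u$ for any $t\in T$, and so $u$ is $T$-invariant.

\smallskip
\emph{Upper bound.} Choose $w\in C_c^\infty(Y)$ with $\Delta_0w=f$ near $E$, by solving a linear
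Dirichlet problem on $\{r\leq1\}$ and cutting off. The support of $\Delta_0w-f$ is a compact
subset of $Y\setminus E$. So by Lemma~\ref{lem:barrier}, for $A$ large, $G=w-Ab$ satisfies
$G\geq0$ and $\Delta_0G\leq f$ on $Y\setminus E$. By \eqref{eq:pert} and the arithmetic-geometric
mean inequality,
\[
n+\Delta_0u\geq n\,e^{(\eps u+f)/n}\geq n+\eps u+f .
\]
Hence $\Delta_0(u-G)\geq\eps u\geq\eps(u-G)$. Lemma~\ref{lem:max} gives
$\eps(\sup(u-G)-\delta)\leq n\delta$ for every $\delta>0$, so $u\leq G$. We have shown that
$b\leq u\leq w-Ab$ on $Y\setminus E$, and thus
\begin{equation}\label{eq:C0}
|u|\leq C(1+r)^{2-2n}\quad\text{on }Y.
\end{equation}

\smallskip
\emph{Second order estimate.} This is the usual argument of T. Aubin and Yau. From
\eqref{eq:pert} we get $\Ric(\omega_u)=\eps(\omega_0-\omega_u)\geq-\omega_u$, so (B) applies. Put
$\tau=\tr_{\omega_u}\omega_0$ and $v=\log\tau-(B+2)u$, which is bounded by (A). Since
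$\tr_{\omega_u}\ddb u=n-\tau$,
\[
\tr_{\omega_u}\ddb v\geq2\tau-C .
\]
At the point given by Lemma~\ref{lem:max} with $\delta=1$, the left side is at most $\tau$. So
$\tau\leq C$ at that point. With \eqref{eq:C0} this bounds $\sup v$, and therefore $\sup\tau$.
The ratio $\omega_u^n/\omega_0^n=e^{\eps u+f}$ is also bounded, so
\begin{equation}\label{eq:C2}
C^{-1}\omega_0\leq\omega_u\leq C\omega_0 .
\end{equation}

\smallskip
\emph{The limit.} By \eqref{eq:C0}, \eqref{eq:C2}, and (C) applied to local potentials of
$\omega_{u_\eps}$, a sequence $u_\eps$ with $\eps\to0$ converges smoothly on compact sets. From
now on $u$ is the limit. It is $T$-invariant and satisfies \eqref{eq:C0}, \eqref{eq:C2}, and
$\omega_u^n=dV$.

The derivatives are estimated by scaling, as in~\cite[\S5]{vC1}. For $s\geq R$ let
$U(x)=s^{-2}u(sx)$ on the annulus $\{1<r<4\}\subset C(S)$, where $x\mapsto sx$ is the dilation.
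Then $|U|\leq Cs^{-2n}$. The form $\sigma=\bar\omega+\ddb U$ satisfies $\sigma^n=\bar\omega^n$ and
$C^{-1}\bar\omega\leq\sigma\leq C\bar\omega$. By (C), its derivatives are bounded on compact sets
independently of $s$. Thus
\[
\ddb U\wedge\sum_{j=0}^{n-1}\sigma^j\wedge\bar\omega^{n-1-j}=\sigma^n-\bar\omega^n=0
\]
is a linear elliptic equation for $U$ whose ellipticity and coefficients are controlled uniformly
in $s$. The Schauder estimates give $|\nabla^kU|\leq C_ks^{-2n}$ on $\{2\leq r\leq3\}$. Scaling
back, $|\nabla^ku|=O(r^{2-2n-k})$.
\end{proof}

The following paragraph, whose argument is that of~\cite[\S4]{vC1}, is not needed for
Theorem~\ref{thm:tor}.

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
By Lemma~\ref{lem:glue} and Proposition~\ref{prop:MA}, it suffices to show that a K\"ahler form
$\omega'$ with class in $H^2_c(Y,\R)$ has a potential off $E$. As $Y$ is homotopy equivalent to
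$E$, the space $H^2_c(Y,\R)\cong H_{2n-2}(E,\R)$ is spanned by the classes of the prime divisors
$E_j\subset E$. So $\omega'=\beta+d\alpha$, where $\alpha$ is real and $\beta$ is a real linear
combination of Chern forms of the bundles $\mathcal O(E_j)$. These bundles are trivial off $E$, so
$\beta$ has a potential there. Since $\pi$ is crepant, the singularity of $X$ is canonical, hence
rational~\cite[Theorem 5.22]{KM}. Since $X$ is Stein, it follows that $H^1(Y,\mathcal O_Y)=0$.
Now $d\alpha$ has type $(1,1)$, so $\alpha^{0,1}=\bar\partial\gamma$ for a function $\gamma$, and
$d\alpha=\ddb(2\operatorname{Im}\gamma)$.
\end{proof}

\section{Toric resolutions}\label{sec:toric}

We use the standard description of toric varieties (cf.~\cite[\S\S7.2, 8.2, 11.2]{CLS}). A
3-dimensional Gorenstein toric cone $X$ is the affine variety of the cone over
$P\times\{1\}\subset\R^3$, for a convex lattice polygon $P\subset\R^2$. It is smooth away from $o$
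exactly when the only lattice points on $\partial P$ are the corners. The unit square gives the
quadric.

A triangulation of $P$ by lattice triangles of area $1/2$ defines a toric crepant resolution
$\pi:Y\to X$. Each lattice point $a\in P$ gives a prime divisor $D_a\subset Y$, which lies in $E$
when $a$ is interior. Suppose that $h:P\to\R$ is concave, is integral at the lattice points, and
has these triangles as its maximal domains of linearity. Then $-\sum_ah(a)D_a$ is $\pi$-ample,
and so ample, because $X$ is affine.

\begin{prop}\label{prop:tri}
Let $P$ be a convex lattice polygon whose only boundary lattice points are its corners. If $P$ is
not lattice equivalent to the unit square, then there are a triangulation and a function $h$ as
above with $h=0$ at the corners.
\end{prop}

\begin{proof}
Let $I$ be the set of interior lattice points, and suppose first that $I\neq\emptyset$. Given
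$\lambda\in\R_{>0}^I$, lift each $a\in I$ to height $\lambda_a$ and each corner to height $0$.
The top of the convex hull of the lifted points is the graph of a concave function $h$. Its
maximal domains of linearity, which we call cells, subdivide $P$ into lattice polygons.

Start with $\lambda_a=M-|a|^2$, where $M>\max_{x\in P}|x|^2$. The tangent plane to the paraboloid
$z=M-|x|^2$ at the lift of $a\in I$ passes strictly above all the other lifted points. So every
lattice point of $P$ is a vertex of the subdivision, and this remains true for nearby $\lambda$.

Consider four lattice points of $P$, no three collinear, at least one of them in $I$. They satisfy
a single affine relation, and none of its coefficients is zero. So their lifts are coplanar only
when $\lambda$ lies in a certain hyperplane of $\R^I$. Move $\lambda$ slightly to a rational point
outside these finitely many hyperplanes.

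Every cell has a vertex in $I$. Otherwise $h$ would vanish on that cell, and concavity would give
$h\leq0$ on $P$. By the choice of $\lambda$, every cell is therefore a triangle. Its only lattice
points are its vertices, so it has area $1/2$ by Pick's formula. It remains to multiply $h$ by a
common denominator of the $\lambda_a$.

Now suppose that $I=\emptyset$. No two corners are congruent modulo $2$, since their midpoint
would be another lattice point. So there are at most four corners, and any three span a triangle
of area $1/2$. If there were four, we could take three consecutive ones to be $(1,0)$, $(0,0)$,
$(0,1)$, and the fourth would have to be $(1,1)$. So $P$ is a triangle of area $1/2$, that is,
$X=\C^3$, and we take $h=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tor}]
Let $Y$ and $h$ be given by Proposition~\ref{prop:tri}. The ample divisor $D=-\sum_ah(a)D_a$ is
supported in $E$. A very ample multiple of $D$ embeds $Y$ as a locally closed submanifold of a
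projective space. Let $\omega'$ be the restriction of the Fubini-Study form. As $\mathcal O(D)$ is
trivial on $Y\setminus E$, the K\"ahler form $\omega'$ has a potential off $E$. Now apply
Lemma~\ref{lem:glue} and Proposition~\ref{prop:MA} with $T=T^3$.
\end{proof}

\begin{xpl}
For the cones $C(S^{p,q})$ considered in~\cite{vC2}, with $p>q>0$ coprime, the corners of $P$ are
$(0,0)$, $(1,0)$, $(p,p)$, and $(p-q-1,p-q)$. The interior lattice points are $(j,j)$, $0<j<p$.
One may take the heights $\lambda_{(j,j)}=j(p-j)$. The cells are then the $2p$ triangles which
join a segment from $(j,j)$ to $(j+1,j+1)$, $0\leq j<p$, to one of the two corners off the
diagonal.
\end{xpl}

\end{document}
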